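\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.6cm,textheight=23.5cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\mathbf{e}_p}

\begin{document}

\title[Short M\"obius sums via critical values]
{Short sums of the M\"obius function over function fields via critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry, Shparlinski and Xi (2026) have obtained a power saving for sums of the M\"obius function over monic polynomials of degree $d$ over $\F_p$ whose coefficients lie in intervals of length $p^\gamma$, when $\gamma>\frac12-\frac1{2(d^2+1)}$. We give a short proof of their theorem, valid in the wider range $\gamma>\frac12-\frac1{2d}$. We shift only the constant term and group the polynomials by their critical values. Neither Burgess's multiplicative amplification nor Xu's stratification theorem is needed; the external inputs are Weil's theorem for curves and B\'ezout's theorem.
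\end{abstract}

\keywords{M\"obius function over function fields, character sum, discriminant, critical values}
\subjclass[2020]{11L40, 11T06}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Motivation and background}
Let $p$ be a prime and let $\cM_n$ be the set of monic polynomials of degree $n$ over $\F_p$. For $f\in\cM_n$, the M\"obius function $\mu_p(f)$ equals $(-1)^s$ if $f$ is a product of $s$ distinct monic irreducible polynomials, and vanishes if $f$ is not square-free. Its cancellation is well understood in many families where each free coefficient runs through all of $\F_p$; see, for example, \cite{CR14,KR21,Sa21}.

Much less is known when the coefficients are confined to intervals. Given $d\ge2$, integers $N_1,\ldots,N_d$ and integers $1\le H_1,\ldots,H_d\le p$, we call
\begin{equation}\label{eq:box}
\cG=\{X^d+a_1X^{d-1}+\cdots+a_d:~N_j<a_j\le N_j+H_j\text{ for }1\le j\le d\}\subseteq\cM_d
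\end{equation}
a \emph{box} with sides $H_1,\ldots,H_d$, and we put
\[
\fM(\cG)=\sum_{f\in\cG}\mu_p(f).
\]
Such sums appear in work of Dietmann, Ostafe and Shparlinski~\cite{DOS24}. Completing the sum is useful only when a side exceeds $p^{1/2}$. Fouvry, Shparlinski and Xi~\cite[Theorem~1.1]{FSX26} have recently passed this barrier, obtaining a power saving for cubes of side $p^\gamma$ with
\begin{equation}\label{eq:old}
\frac12-\frac1{2(d^2+1)}<\gamma<1.
\end{equation}
Our purpose is to prove their theorem by a simpler method.

\subsection{A bound for sums of the M\"obius function}
The method also widens the range~\eqref{eq:old}.

\begin{theorem}\label{thm:Mobius}
Let $d\ge2$ and
\[
\frac12-\frac1{2d}<\gamma<1,\qquad
0<\delta<\frac12\min\Bigl\{\gamma-\frac12+\frac1{2d},\ \frac1{2d}\Bigr\}.
\]
For every prime $p$ and all $N_1,\ldots,N_d\in\Z$, the box~\eqref{eq:box} with $H_1=\cdots=H_d=\lfloor p^\gamma\rfloor$ satisfies
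\[
\fM(\cG)\ll p^{d\gamma-\delta},
\]
with an implied constant depending only on $d$, $\gamma$ and $\delta$.
\end{theorem}

For example, the threshold for cubics drops from $9/20$ to $1/3$, and that for quartics from $8/17$ to $3/8$.

\subsection{Our approach via critical values}
As in~\cite{FSX26}, Stickelberger's formula reduces the problem to the sums
\[
\fS_\chi(\cG)=\sum_{f\in\cG}\chi(\Disc(f)),
\]
where $\chi$ is a non-trivial character modulo $p$.

The proof in~\cite{FSX26} shifts all the coefficients, by $a_j\mapsto a_j+u_jv^j$. This produces complete sums in $d$ variables of products of shifted discriminants, which are bounded by the stratification theorem of Xu~\cite{Xu20}. That theorem in turn requires the absolute irreducibility of the discriminant and a study of its translation stabiliser. A bound for multiplicative congruences is needed as well.

We use the single shift $f\mapsto f+u$, with $u$ a constant. Up to a constant factor, $\Disc(f+u)$ is the value at $u$ of a polynomial $P_f\in\cM_{d-1}$ whose roots are the negatives of the critical values of $f$. We take $P_f$ as the new variable of summation and use three facts.
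\begin{itemize}
\item $P_f$ determines $f$ up to translation of $X$ and $O(1)$ choices (Lemma~\ref{lm:fibres}).
\item On average, a cube contains few translates of each of its members (Lemma~\ref{lm:translates}).
\item The sum of $\chi(P(u))$ over a short interval cancels for all but roughly $p^{(d-1)/2}$ polynomials $P\in\cM_{d-1}$ (Lemma~\ref{lm:moment}).
\end{itemize}
By the first two facts, a cube of side $H\le p^{1/2}$ yields about $H^d$ different polynomials $P_f$. These outnumber the exceptions once $H^d>p^{(d-1)/2}$, which explains the range in Theorem~\ref{thm:Mobius}.

\subsection{Background on character sums}
The scheme of shifting, grouping variables and applying H\"older's inequality goes back to Burgess~\cite{Bu62}; we use it in the form of Friedlander and Iwaniec~\cite{FI93}, but with no multiplier in the shift. Pierce and Xu~\cite{PX20} extended Burgess's method to general forms by means of~\cite{Xu20}.

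Closest to our argument is the work of Chu~\cite{Chu26} on inhomogeneous polynomials in many variables. She restricts the polynomial to lines, groups terms by the resulting polynomial in one variable, and takes a moment over all polynomials of bounded degree. Her moments are of low order and need no Weil bound. Our Lemma~\ref{lm:moment} allows any order. It extends the classical lemma of Davenport and Erd\H{o}s~\cite{DE52}, and bounds of the same shape are known for split forms; see~\cite[Section~1.1]{Chu26}.

The dependence of $\Disc(f+u)$ on $u$ has been exploited by Carmon and Rudnick~\cite{CR14}, and critical values are central to the study of the family $\{f+u:u\in\F_p\}$ by Kurlberg and Rosenzweig~\cite{KR21}. The map $f\mapsto P_f$ is, up to signs, the \emph{Lyashko--Looijenga map}, whose finiteness over $\mathbb C$ is classical; see~\cite{Lo74} and~\cite[Chapter~5]{LZ04}. We prove the version we need in characteristic $p$. The contribution of this paper is to combine these ideas for boxes.

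\subsection{New results about character sums}
We allow arbitrary sides and characters of any order.

\begin{theorem}\label{thm:char}
Let $d\ge2$ and $r\ge1$ be integers, $p>d$ a prime and $\chi$ a non-trivial character modulo $p$. For the box~\eqref{eq:box}, put
\begin{equation}\label{eq:BK}
B=H_1\cdots H_d,\qquad K=\Bigl(1+\frac{H_2}{H_1}\Bigr)\Bigl(1+\frac{H_1^2}{p}\Bigr).
\end{equation}
Then
\[
\fS_\chi(\cG)\ll B^{1-\frac1{2r}}K^{\frac1{2r}}
\Bigl(p^{\frac{d-1}{4r}}+p^{\frac{d-1}{2r}}H_d^{-\frac12}\Bigr)(\log p)^2,
\]
with an implied constant depending only on $d$ and $r$.
\end{theorem}

For cubes, the choice $r=d$ gives the following.

\begin{corollary}\label{cor:cube}
If $H_1=\cdots=H_d=H$ in Theorem~\ref{thm:char}, then
\[
\fS_\chi(\cG)\ll H^d\Bigl(H^{-\frac12}p^{\frac{d-1}{4d}}+p^{-\frac1{4d}}\Bigr)(\log p)^2,
\]
with an implied constant depending only on $d$.
\end{corollary}

Corollary~\ref{cor:cube} contains~\cite[Corollary~1.5]{FSX26} and removes its dependence on the order of~$\chi$.

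\subsection{Comments}
When $H_1,H_2\le p^{1/2}$, Theorem~\ref{thm:char} also implies the explicit bound of \cite[Theorem~1.3]{FSX26}. Indeed, the $2r$-th power of the first term of that bound is
\[
B^{2r-1}V^{-1}p^{d-\frac12-\frac{r-1}{2R}+o(1)},\qquad
V=\min_{1\le j\le d}\bigl(H_jp^{-\frac1{2R}}\bigr)^{1/j},
\]
where $R\ge(r-1)/(d-1)$ and it is assumed that $V>1$. We have $KV\le KH_1\le4p^{1/2}$, while both $p^{(d-1)/2}$ and $p^{d-1}H_d^{-r}$ are at most $p^{d-1-(r-1)/(2R)}$. We do not claim this comparison for larger $H_1$ or $H_2$.

The separate results of~\cite{FSX26} on trinomials and the associated double sums are not treated here.

\subsection{Notation and conventions}
The notations $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$, where $c$ depends only on $d$ and $r$ unless stated otherwise. We write $\sharp\mathcal S$ for the cardinality of a set $\mathcal S$, put $\ep(x)=\exp(2\pi ix/p)$, and extend characters by $\chi(0)=0$. The \emph{translates} of $f\in\cM_d$ are the polynomials $f(X+t)$ with $t\in\F_p$; they form the \emph{translation class} of $f$. In Sections~\ref{sec:prelim} and~\ref{sec:proof} we assume $p>d\ge2$.

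\section{Preliminaries}\label{sec:prelim}

\subsection{Discriminants and critical values}
If $f\in\cM_d$ has roots $\alpha_1,\ldots,\alpha_d\in\overline\F_p$, then
\begin{equation}\label{eq:disc}
\Disc(f)=\prod_{i<j}(\alpha_i-\alpha_j)^2=(-1)^{d(d-1)/2}\prod_{j=1}^df'(\alpha_j).
\end{equation}
We recall Stickelberger's formula~\cite{St98}, with its standard proof.

\begin{lemma}\label{lm:Stickelberger}
For $f\in\cM_d$ we have $\mu_p(f)=(-1)^d\bigl(\frac{\Disc(f)}p\bigr)$.
\end{lemma}

\begin{proof}
Both sides vanish if $f$ has a repeated root. Otherwise Frobenius permutes the roots in $s$ cycles, one for each irreducible factor, and so multiplies $\Delta=\prod_{i<j}(\alpha_i-\alpha_j)$ by $(-1)^{d-s}$. Hence $\Disc(f)^{(p-1)/2}=\Delta^{p-1}=(-1)^{d-s}$.
\end{proof}

Write $f'(X)=d(X-\beta_1)\cdots(X-\beta_{d-1})$ over $\overline\F_p$ and define
\[
P_f(T)=\prod_{i=1}^{d-1}\bigl(T+f(\beta_i)\bigr).
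\]
By symmetry in the $\beta_i$ we have $P_f\in\cM_{d-1}$, and $P_f$ is unchanged when $f$ is translated. Since $d(d-1)$ is even, $\prod_jf'(\alpha_j)=d^d\prod_if(\beta_i)$. As $f+u$ has the same derivative as $f$, we obtain from~\eqref{eq:disc} that
\begin{equation}\label{eq:key}
\Disc(f+u)=(-1)^{d(d-1)/2}d^d\,P_f(u),\qquad u\in\F_p.
\end{equation}

We need B\'ezout's theorem~\cite[Section~8.4]{Fu98} in the following form. \emph{Let $G_1,\ldots,G_n$ be forms of positive degree in $n$ variables over an algebraically closed field, whose only common zero is the origin. Then any system $G_1=c_1,\ldots,G_n=c_n$ has at most $\prod_i\deg G_i$ solutions.} (The corresponding projective hypersurfaces have no common point at infinity, so their intersection is finite and the usual theorem applies.)

\begin{lemma}\label{lm:fibres}
For each $P\in\cM_{d-1}$, the polynomials $f\in\cM_d$ with $P_f=P$ form at most $d^{d-1}$ translation classes.
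\end{lemma}

\begin{proof}
Every class contains a polynomial with $a_1=0$, that is, with $\beta_1+\cdots+\beta_{d-1}=0$. It suffices to count these polynomials.

For $(\beta_1,\ldots,\beta_{d-1},z)\in\overline\F_p^{\,d}$, let $F$ be the monic polynomial of degree $d$ with
\[
F'(X)=d(X-\beta_1)\cdots(X-\beta_{d-1}),\qquad F(0)=z^d.
\]
It exists and is unique because $p>d$, and $F(X)$ is a form of degree $d$ in $X,\beta_1,\ldots,\beta_{d-1},z$. Write $P(T)=\prod_i(T+c_i)$. After ordering its critical points suitably, each polynomial to be counted is the $F$ attached to a solution of
\begin{equation}\label{eq:system}
\beta_1+\cdots+\beta_{d-1}=0,\qquad F(\beta_i)=c_i\quad(1\le i\le d-1).
\end{equation}
The left-hand sides are forms in $\beta_1,\ldots,\beta_{d-1},z$ of degrees $1,d,\ldots,d$.

Suppose that all these forms vanish at some point. Then every root of $F'$ is a root of $F$. Since $p>d$, a root of $F$ of multiplicity $m$ has multiplicity exactly $m-1$ in $F'$. So if $F$ has $k$ distinct roots, then $d-1=\deg F'=d-k$. Thus $F=(X-\alpha)^d$ and every $\beta_i$ equals $\alpha$. The first equation gives $\alpha=0$, and then $z^d=F(0)=0$. The point is therefore the origin, and by B\'ezout's theorem~\eqref{eq:system} has at most $d^{d-1}$ solutions.
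\end{proof}

\subsection{Counting translates in a box}
Let $E(\cG)$ be the number of pairs $(f,g)\in\cG^2$ such that $g$ is a translate of $f$. To bound it we compare only two coefficients.

\begin{lemma}\label{lm:translates}
With the notation~\eqref{eq:box} and~\eqref{eq:BK}, we have $E(\cG)\ll BK\log p$.
\end{lemma}

\begin{proof}
Let $g(X)=f(X+t)$, and let $a_j,b_j\in(N_j,N_j+H_j]$ be the integers representing the coefficients of $f$ and $g$. Then
\[
b_1\equiv a_1+dt,\qquad b_2\equiv a_2+(d-1)a_1t+\binom d2t^2\pmod p.
\]
The integer $h=b_1-a_1$ satisfies $|h|<H_1$ and determines $t$, so the pair is determined by $f$ and $h$. Eliminating $t$ gives
\[
(d-1)h(2a_1+h)\equiv2d(b_2-a_2)\pmod p.
\]
Hence the integer $(d-1)h(2a_1+h)$ lies within $2dH_2$ of a multiple of $p$.

Fix $h\ne0$. As $a_1$ varies, this integer runs through an arithmetic progression with $H_1$ terms and difference $2(d-1)h$. Since $|h|<H_1$ and $H_2\le p$, only $O(1+H_1^2/p)$ multiples of $p$ lie within $2dH_2$ of the progression. Each of them lies within $2dH_2$ of $O(1+H_2/|h|)$ terms. Including the case $h=0$, the number of pairs $(h,a_1)$ is therefore
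\[
\ll H_1+\Bigl(1+\frac{H_1^2}p\Bigr)\sum_{0<|h|<H_1}\Bigl(1+\frac{H_2}{|h|}\Bigr)\ll H_1K\log p.
\]
There are at most $H_2\cdots H_d$ choices for $a_2,\ldots,a_d$, and the result follows.
\end{proof}

\subsection{Moments of short character sums}
We use Weil's Riemann hypothesis for curves~\cite{We48} in its standard form for Dirichlet $L$-functions; see~\cite[Chapters~4 and~9]{Ro02}. \emph{If $\psi$ is a non-trivial Dirichlet character of $\F_p[T]$ modulo a polynomial of degree $m$, then}
\[
\sum_{n\ge0}Z^n\sum_{P\in\cM_n}\psi(P)=\prod_{i=1}^{m-1}(1-\omega_iZ)
\quad\text{\emph{for some complex $\omega_i$ with $|\omega_i|\le p^{1/2}$}.}
\]
Comparing coefficients gives
\begin{equation}\label{eq:Weil}
\Bigl|\sum_{P\in\cM_n}\psi(P)\Bigr|\le2^{m-1}p^{n/2}.
\end{equation}

\begin{lemma}\label{lm:moment}
Let $\chi$ be a non-trivial character modulo $p$. For integers $n,r\ge1$ and $1\le U\le p$, and complex weights $|\varepsilon_u|\le1$, we have
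\[
\sum_{P\in\cM_n}\Bigl|\sum_{u=1}^U\varepsilon_u\chi(P(u))\Bigr|^{2r}\ll U^rp^n+U^{2r}p^{n/2}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at most
\[
\sum_{\mathbf u\in\{1,\ldots,U\}^{2r}}\Bigl|\sum_{P\in\cM_n}\psi_{\mathbf u}(P)\Bigr|,
\qquad
\psi_{\mathbf u}(P)=\prod_{i=1}^r\chi(P(u_i))\,\overline\chi(P(u_{r+i})).
\]
Here $\psi_{\mathbf u}$ is a Dirichlet character modulo $(T-u_1)\cdots(T-u_{2r})$.

If some entry $u_i$ occurs exactly once in $\mathbf u$, then $\psi_{\mathbf u}$ is non-trivial: by interpolation, there is a polynomial taking any prescribed value at $u_i$ and the value $1$ at all the other entries. For such $\mathbf u$ the inner sum is $O(p^{n/2})$ by~\eqref{eq:Weil}.

Every other $\mathbf u$ has at most $r$ distinct entries. There are at most $r^{2r}U^r$ of these, and each contributes at most $p^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:proof}

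\subsection{Shifting the constant term}
Let $\cG^*$ be the box obtained from $\cG$ on replacing $N_d$ by $N_d-H_d$ and $H_d$ by $\min\{2H_d,p\}$. It contains $f-u$ whenever $f\in\cG$ and $1\le u\le H_d$. Moreover,
\begin{equation}\label{eq:star}
\sharp\cG^*\le2B,\qquad E(\cG^*)\ll BK\log p,
\end{equation}
by Lemma~\ref{lm:translates}.

Let $w$ be the indicator function of the image of $\{N_d+1,\ldots,N_d+H_d\}$ in $\F_p$. For each integer $1\le u\le H_d$ we have
\[
\fS_\chi(\cG)=\sum_{f\in\cG^*}w(f(0)+u)\,\chi(\Disc(f+u)).
\]
We sum this identity over $u$ and insert the Fourier expansion
\[
w(x)=\sum_{|\lambda|<p/2}\widehat w(\lambda)\ep(\lambda x).
\]
Summing a geometric series gives $\widehat w(\lambda)\ll1/(1+|\lambda|)$, so $\sum_\lambda|\widehat w(\lambda)|\ll\log p$. By~\eqref{eq:key}, there is thus an integer $\lambda$ for which
\begin{equation}\label{eq:shift}
\fS_\chi(\cG)\ll\frac{\log p}{H_d}\sum_{f\in\cG^*}|W(P_f)|,
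\qquad\text{where}\quad
W(P)=\sum_{u=1}^{H_d}\ep(\lambda u)\chi(P(u)).
\end{equation}

\subsection{Grouping by critical values}
For $P\in\cM_{d-1}$, let $\rho(P)$ be the number of $f\in\cG^*$ with $P_f=P$. By Lemma~\ref{lm:fibres}, these $f$ lie in at most $d^{d-1}$ translation classes. The Cauchy--Schwarz inequality and~\eqref{eq:star} therefore give
\[
\sum_P\rho(P)\le2B,\qquad
\sum_P\rho(P)^2\le d^{d-1}\sum_{\mathcal C}\bigl(\sharp(\mathcal C\cap\cG^*)\bigr)^2
=d^{d-1}E(\cG^*)\ll BK\log p,
\]
where $\mathcal C$ runs over all translation classes. By H\"older's inequality and Lemma~\ref{lm:moment} with $n=d-1$ and $U=H_d$,
\begin{align*}
\Bigl(\sum_P\rho(P)|W(P)|\Bigr)^{2r}
&\le\Bigl(\sum_P\rho(P)\Bigr)^{2r-2}\Bigl(\sum_P\rho(P)^2\Bigr)\sum_P|W(P)|^{2r}\\
&\ll B^{2r-1}K\bigl(H_d^{2r}p^{\frac{d-1}2}+H_d^rp^{d-1}\bigr)\log p.
\end{align*}
Taking $2r$-th roots and substituting in~\eqref{eq:shift} proves Theorem~\ref{thm:char}. \qed

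\section{Deriving Corollary~\ref{cor:cube} and Theorem~\ref{thm:Mobius}}

In Corollary~\ref{cor:cube} we may assume $H\ge p^{(d-1)/(2d)}$, as the bound is trivial otherwise. Take $r=d$ in Theorem~\ref{thm:char}. The first term in the bracket then dominates, and so
\[
\fS_\chi(\cG)\ll H^{d-\frac12}p^{\frac{d-1}{4d}}\Bigl(1+\frac{H^2}p\Bigr)^{\frac1{2d}}(\log p)^2.
\]
This gives the corollary for $H\le p^{1/2}$. For $H>p^{1/2}$ we use $d\ge2$ to get
\[
H^{-\frac12}p^{\frac{d-1}{4d}}\Bigl(\frac{H^2}p\Bigr)^{\frac1{2d}}
=H^{\frac1d-\frac12}p^{\frac{d-3}{4d}}\le p^{-\frac1{4d}},
\]
and the corollary follows in this case too.

Finally, Theorem~\ref{thm:Mobius} is trivial for $p\le d$. For $p>d$, apply Lemma~\ref{lm:Stickelberger} and Corollary~\ref{cor:cube}, with $\chi$ the Legendre symbol and $H=\lfloor p^\gamma\rfloor$. We obtain
\[
\fM(\cG)\ll p^{d\gamma}\Bigl(p^{-\frac12\left(\gamma-\frac12+\frac1{2d}\right)}+p^{-\frac1{4d}}\Bigr)(\log p)^2,
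\]
which is $O_{d,\gamma,\delta}(p^{d\gamma-\delta})$ for every $\delta$ in the stated range. \qed

\end{document}
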